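\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\trho}{\widetilde\rho}

\begin{document}
\title{Isotropic conductivity of four-color composites:\\ a sharp interchange inequality and optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all possible values of the isotropic effective conductivity of a two-dimensional four-phase composite with color group $D_2$ (the Klein four-group), for arbitrary positive partial conductivities $\sigma_g$. They fill the interval with endpoints $\Gamma=(\sum\sigma_g/\sum\sigma_g^{-1})^{1/2}$ and $\Lambda=\sum\sigma_gw_g/\sum w_g$, where $w_g\propto\prod_{h\ne g}(\sigma_g+\sigma_h)^{-1/2}$. Every value is attained by a polycrystal of a laminate of rank at most three. The bounds follow from an interchange inequality that holds for every four-phase geometry, with no assumption on symmetry, isotropy or volume fractions. Of the two expressions in Fel's four-phase bounds, this proves one under weaker hypotheses and replaces the other, which fails even for fully symmetric composites. We also improve the determinant bounds for cyclic color groups and obtain optimal one-sided bounds in three dimensions on open sets of conductivities.

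\noindent{\bf Pacs:} 72.15.Eb, 72.80.Tm, 61.50.Ah
\end{abstract}

\section{Introduction}\label{s1}

If the two phases of an isotropic two-dimensional (2D) composite can be exchanged without changing its effective conductivity $\sigma_e$, the duality of Keller \cite{kel} and Dykhne \cite{dyk} forces $\sigma_e$ to be the geometric mean of the partial conductivities. With more phases, symmetry no longer determines $\sigma_e$. Exact solutions exist for special tilings, such as the four-color square checkerboard, whose conductivity was conjectured by Mortola and Steff\'e \cite{ms} and established by Craster and Obnosov \cite{co} and Milton \cite{mil}. For a general geometry one has to look for bounds.

The bounds of Hashin and Shtrikman \cite{hs}, and their multiphase refinements by Nesi \cite{nes95}, Cherkaev \cite{che} and, recently, Cherkaev and Gibiansky \cite{cg}, use the volume fractions and ignore the symmetry between phases. That symmetry can be exploited by coupling several conductivity problems with permuted phases through a null Lagrangian. This form of the translation method is due to Avellaneda, Cherkaev, Lurie and Milton \cite{aclm} and to Nesi \cite{nes91}, who applied it to cyclically symmetric three-phase composites.

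\subsection{Self-dual bounds for four-phase composites}

Label the phases $0,1,2,3$, and let $I_1,\dots,I_4$ be the elementary symmetric polynomials of $\sigma=(\sigma_0,\dots,\sigma_3)$. The work closest to ours is that of Fel \cite{fel}, which continues \cite{fmb,fel01}. For an isotropic composite whose $\sigma_e$ is invariant under the full permutation group $S_4$, it asserts that $\sigma_e$ lies between
\begin{equation}\label{fel}
\Gamma=\sqrt{I_1I_4/I_3}\qquad\text{and}\qquad F=\sqrt{I_3/I_1}.
\end{equation}
These bounds are derived for the positive roots of a class of self-dual polynomials. Their application to $\sigma_e$ rests on the properties that $\sigma_e$ shares with such roots, and on comparison with known solutions. Moreover, the four-color checkerboards exhibited in \cite{fel} have only the color group $D_2$, which consists of the identity and the three double transpositions. This leaves three questions.
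\begin{enumerate}
\item Do the bounds (\ref{fel}) follow from the field equations?
\item Which bounds hold when only $D_2$ symmetry is available?
\item Which microstructures attain them?
\end{enumerate}

To state the answers, put
\begin{equation}\label{lam}
w_g=\prod_{\substack{h<k\\ h,k\ne g}}\sqrt{\sigma_h+\sigma_k},\qquad
\Lambda=\frac{\sum_g\sigma_gw_g}{\sum_gw_g},\qquad
\omega=\min\{\Gamma,\Lambda\},\qquad\Omega=\max\{\Gamma,\Lambda\}.
\end{equation}
Let $\sigma_*(\sigma)$ be the effective tensor of a fixed geometry, and let $\sigma^{(g)}$, $g\in D_2$, be the four rearrangements of $\sigma$ by $D_2$.

\begin{theorem}\label{main}
Let $\sigma_0,\dots,\sigma_3>0$.

{\rm(a)} Every 2D four-phase composite satisfies
\begin{equation}\label{ineq}
\omega\le\Big(\prod_{g\in D_2}\det\sigma_*(\sigma^{(g)})\Big)^{1/8}\le\Omega .
\end{equation}
In particular, $\omega\le\sigma_e\le\Omega$ for every isotropic $D_2$-symmetric composite.

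{\rm(b)} Every number in $[\omega,\Omega]$ is the conductivity $\sigma_e$ of an isotropic $D_2$-symmetric composite with equal volume fractions. One can take a polycrystal of a laminate of rank at most three. This composite is a limit of periodic colorings, each of which has exact $D_2$ color symmetry and a color-preserving 4-fold axis.
\end{theorem}

The number $F$ lies strictly between $\Gamma$ and $\Lambda$ unless all three coincide. Thus $\Gamma$ is a true and optimal bound, while $F$ has to be replaced by $\Lambda$.

Sections \ref{s2}--\ref{s4} contain the tools, and Section \ref{s5} proves Theorem \ref{main}. Section \ref{s6} compares it with earlier bounds and gives an $S_4$-symmetric counterexample to (\ref{fel}). Section \ref{s7} treats cyclic color groups and three dimensions.

\section{Color groups and effective conductivity}\label{s2}

We label $n$ phases by the elements of an abelian group $G$ of order $n$. For a vector $x=(x_h)_{h\in G}$, let $x^{(g)}=(x_{h+g})_{h\in G}$. In the main case $G=D_2=\{0,1,2,3\}$, with $g+g=0$ and $1+2=3$. The letters $a,b,c$ always denote $1,2,3$ in some order.

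A periodic composite is a measurable periodic coloring $\kappa:\mathbb R^2\to G$. Its effective tensor is defined by
\begin{equation}\label{var}
{\bf e}\cdot\sigma_*(\sigma)\,{\bf e}=\min_u\big\langle\sigma_{\kappa({\bf r})}\,|{\bf e}+\nabla u|^2\big\rangle ,
\end{equation}
where $u$ is periodic and $\langle\cdot\rangle$ is the cell average. We also admit hierarchical composites, built on separated length scales. Their functions $\sigma_*(\sigma)$ are pointwise limits of periodic ones, so it suffices to prove inequalities in the periodic case. Define
\begin{equation}\label{G}
\G(\sigma)=\Big(\prod_{g\in G}\det\sigma_*(\sigma^{(g)})\Big)^{1/(2n)} .
\end{equation}
This function is continuous and homogeneous of the first order. An isotropic composite is called \emph{$G$-symmetric} if $\sigma_e(\sigma^{(g)})=\sigma_e(\sigma)$ for all $g$ and $\sigma$. In that case $\G=\sigma_e$.

We use three standard facts \cite{book,jko}.

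\medskip\noindent$\bullet$ {\sf Duality \cite{kel,dyk,men}}

\noindent In 2D, replacing a symmetric local tensor $\sigma({\bf r})$ by $\sigma({\bf r})/\det\sigma({\bf r})$ replaces $\sigma_*$ by $\sigma_*/\det\sigma_*$. With $\rho=(\sigma_g^{-1})_{g\in G}$, this gives
\begin{equation}\label{dual}
\G(\sigma)\,\G(\rho)=1 .
\end{equation}
It also shows that a polycrystal made of rotated copies of one tensor $L$ has $\det\sigma_*=\det L$.

\medskip\noindent$\bullet$ {\sf Lamination}

\noindent If materials with diagonal tensors are stacked in layers normal to a coordinate axis, the conductivities along the layers are averaged arithmetically, and those across the layers harmonically.

\medskip\noindent$\bullet$ {\sf Reiterated homogenization}

\noindent If the tiles of a periodic tiling are filled with periodic microstructures whose scale tends to zero, then in the limit each microstructure may be replaced by its effective tensor.

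\section{The functions $\Gamma$, $\Lambda$ and their algebraic properties}\label{s3}

Let $A=I_1/4$ and $H=4I_4/I_3$ be the arithmetic and harmonic means of the $\sigma_g$, so that $\Gamma^2=AH$. Put
\begin{equation}\label{delta}
s_a=\sqrt{(\sigma_0+\sigma_a)(\sigma_b+\sigma_c)},\qquad\Pi=s_1s_2s_3,\qquad
\delta=I_3^2-I_1^2I_4=\prod_{a=1}^3(\sigma_b\sigma_c-\sigma_0\sigma_a).
\end{equation}

\noindent$\bullet$ {\sf Triangle inequality}

\noindent Since $s_b^2+s_c^2-s_a^2=2(\sigma_0\sigma_a+\sigma_b\sigma_c)>0$, we have $s_a<s_b+s_c$.

\medskip\noindent$\bullet$ {\sf Product identity}

\noindent From (\ref{lam}), $w_0w_1=(\sigma_2+\sigma_3)s_2s_3$, and similarly for the other pairs. Therefore
\begin{equation}\label{key}
(\sigma_g+\sigma_{g+a})\,w_g\,w_{g+a}=\Pi\,s_a\qquad\text{for all }g\in D_2 .
\end{equation}
The right side does not depend on $g$. Both the bound $\Lambda$ and the laminate attaining it come from this fact.

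\medskip\noindent$\bullet$ {\sf Self-duality}

\noindent We have $w_g(\rho)=\sigma_gw_g(\sigma)/I_4$. Hence $\Lambda(\rho)=1/\Lambda(\sigma)$. Also $\Gamma(\rho)=1/\Gamma(\sigma)$, so
\begin{equation}\label{sd}
\omega(\rho)\,\Omega(\sigma)=1 .
\end{equation}

\noindent$\bullet$ {\sf Expression through invariants}

\noindent Expansion gives $\sum w_g^2=2I_1I_2-4I_3$, $\ \sum\sigma_g^2w_g^2=2I_2I_3-4I_1I_4$ and $\sum s_a^2=2I_2$. By the product identity, the sums over ordered pairs are
\[
\sum_{g\ne h}w_gw_h=2I_1\sum_{a<b}s_as_b,\qquad
\sum_{g\ne h}\sigma_g\sigma_hw_gw_h=2I_3\sum_{a<b}s_as_b .
\]
With $K=(s_1+s_2+s_3)^2/4$ we obtain $(\sum w_g)^2=4(KI_1-I_3)$ and $(\sum\sigma_gw_g)^2=4(KI_3-I_1I_4)$. In particular $KI_1>I_3$, and
\begin{equation}\label{inv}
\Lambda^2=\frac{KI_3-I_1I_4}{KI_1-I_3},\qquad
\Lambda^2-F^2=\frac{\delta}{I_1(KI_1-I_3)},\qquad
F^2-\Gamma^2=\frac{\delta}{I_1I_3}.
\end{equation}
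Consequently
\begin{equation}\label{order}
\Gamma<F<\Lambda\ \text{ if }\delta>0,\qquad
\Lambda<F<\Gamma\ \text{ if }\delta<0,\qquad
\Lambda=F=\Gamma=I_4^{1/4}\ \text{ if }\delta=0 .
\end{equation}
The last case is Dykhne's exactly solvable one.

\section{Group matrices and interchange inequalities}\label{s4}

Let $\Sigma=\diag(\sigma_g)$ and $\one=(1,\dots,1)^T$. A real symmetric matrix $T$ indexed by $G$ is a \emph{group matrix} if $T_{g+k,h+k}=T_{gh}$ for all $g,h,k$. Inequalities between matrices are understood in the sense of quadratic forms.

The first lemma is a special case of a known property of the matrix geometric mean \cite{ando}.

\begin{lemma}\label{l1}
Let $Z$ be Hermitian, and let $U,V$ be commuting positive definite matrices with $U\ge\pm Z$ and $V\ge\pm Z$. Then $(UV)^{1/2}\ge\pm Z$.
\end{lemma}
\begin{proof}
Put $W=(UV)^{1/2}$. The squared norm of $W^{-1/2}ZW^{-1/2}$ is the spectral radius of $(W^{-1}Z)^2$. The latter matrix is similar to $(U^{-1/2}ZU^{-1/2})(V^{-1/2}ZV^{-1/2})$, a product of two contractions.
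\end{proof}

\begin{lemma}\label{l2}
If a group matrix $T$ satisfies $-\Sigma\le T\le\Sigma$ and $T\one=t\one$, then $\G(\sigma)\ge t$ for every 2D composite.
\end{lemma}
\begin{proof}
We start with the null Lagrangian argument of \cite{aclm,nes91}. Let ${\sf R}$ be the rotation by $\pi/2$ and $Z=T\otimes i{\sf R}$. The Hermitian matrix $i{\sf R}$ has eigenvalues $\pm1$, and $T$ is invariant under shifts. So at every point
\[
\diag(\sigma_{g+\kappa({\bf r})})_{g\in G}\otimes I\ \ge\ \pm Z .
\]
Choose ${\bf e}_g\in\mathbb C^2$, and let ${\bf E}_g$ be the electric field with mean ${\bf e}_g$ for the conductivities $\sigma^{(g)}$. Since ${\sf R}{\bf E}_h$ is divergence-free, $\langle\overline{\bf E}_g\cdot{\sf R}{\bf E}_h\rangle=\overline{\bf e}_g\cdot{\sf R}{\bf e}_h$. Evaluating the inequality on $({\bf E}_g)_{g\in G}$ and averaging, we get
\[
U:=\bigoplus_{g}\sigma_*(\sigma^{(g)})\ \ge\ \pm Z .
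\]
The matrix $I\otimes{\sf R}$ commutes with $Z$. Hence also $V:=\bigoplus_g{\sf R}^T\sigma_*(\sigma^{(g)}){\sf R}\ge\pm Z$. Moreover $UV=VU=D^2\otimes I$, where $D=\diag\big(\sqrt{\det\sigma_*(\sigma^{(g)})}\big)$. Lemma \ref{l1} gives $D\otimes I\ge\pm Z$, that is, $D\ge\pm T$.

The set of $y\in\mathbb R^G$ with $\diag(e^{y_g})\ge\pm T$ is closed and invariant under shifts. By Lemma \ref{l1} it is midpoint convex, hence convex. It contains $(\log D_{gg})_g$, so it contains the average of all shifts of this vector, which is $(\log\G)\one$. Thus $\G I\ge T$. Evaluating on $\one$ gives $\G\ge t$.
\end{proof}

The hypothesis $-\Sigma\le T\le\Sigma$ says that the eigenvalues of $\Sigma^{-1}T$, which are real, lie in $[-1,1]$.

For $G=D_2$ let $\chi_0=\one$, and let $\chi_a$ be the character equal to $1$ on $\{0,a\}$ and to $-1$ on $\{b,c\}$. Write $\widetilde x_j=\sum_g\chi_j(g)x_g$ for $j=0,\dots,3$. The group matrices are exactly the real matrices that are diagonal in the basis $\chi_0,\dots,\chi_3$. If all $\widetilde x_j\ne0$, then the four shifts of $x$ are linearly independent, and for each $y$ there is a unique group matrix sending $x$ to $y$. Its eigenvalues are $\widetilde y_j/\widetilde x_j$.

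\section{Optimal upper and lower bounds}\label{s5}

By (\ref{dual}) and (\ref{sd}), Theorem \ref{main}(a) follows from its lower half $\G\ge\omega$. By continuity it suffices to prove this for a dense set of $\sigma$, so we assume that the $\sigma_g$ are distinct and $\delta\ne0$. Since $D_2$ is normal in $S_4$, relabeling the phases does not change $\G$. We may therefore take
\begin{equation}\label{ord}
\sigma_0<\sigma_1<\sigma_2<\sigma_3 .
\end{equation}
Then $\delta$ has the sign of $\sigma_1\sigma_2-\sigma_0\sigma_3$.

\subsection{The bound $\G\ge\Gamma$ for $\delta>0$}\label{s51}

Normalize $I_4=1$. By (\ref{ord}), $\trho_1,\trho_2>0$. The identity
\begin{equation}\label{x3}
x_0\widetilde x_3=(x_0-x_1)(x_0-x_2)+x_0x_3-x_1x_2 ,
\end{equation}
applied to $x=\rho$, shows that $\trho_3>0$ whenever $\delta\ge0$. Put $\Delta=\trho_1\trho_2\trho_3>0$.

Let $M$ be the group matrix with $M\rho=\sigma$. Then $M\one=\Gamma^2\one$. The matrix $\Sigma^{-1}M$ sends $\rho$ to $\one$ and $\one$ to $\Gamma^2\rho$, so two of its eigenvalues are $\pm\Gamma$. Denote the other two by $\mu_1,\mu_2$. We claim that
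\begin{equation}\label{mu}
-\Gamma<\mu_1,\mu_2<\Gamma .
\end{equation}
Lemma \ref{l2} with $T=M/\Gamma$ then gives $\G\ge\Gamma$.

To prove (\ref{mu}), use the identity $\widetilde x_1\widetilde x_2\widetilde x_3=\frac83p_3-2p_1p_2+\frac13p_1^3$, where $p_k=\sum x_g^k$. Evaluate it at $\sigma$ and at $\rho$, and differentiate it at $\rho$ in the direction $\sigma$. The results are
\begin{gather*}
\ts_1\ts_2\ts_3=I_1^3-4I_1I_2+8I_3,\qquad\Delta=I_3^3-4I_2I_3+8I_1,\\
\sum_{a=1}^3\ts_a\trho_b\trho_c=4I_1I_2-I_1I_3^2-8I_3 .
\end{gather*}
All diagonal entries of $M$ equal $\frac14\tr M$. The trace and the determinant of $\Sigma^{-1}M$ therefore give
\begin{equation}\label{sum}
\mu_1+\mu_2=\frac{I_3}{4}\sum_{j=0}^3\frac{\ts_j}{\trho_j}=-\frac{2\delta}{\Delta},\qquad
\mu_1\mu_2=-\frac{\ts_1\ts_2\ts_3}{\Delta}=\frac{\delta\,(I_1I_3-8)}{I_3\Delta}-\Gamma^2 .
\end{equation}
Let $z=\Gamma I_3=\sqrt{I_1I_3}$. Since $A\ge H$, we have $z\ge4$, and
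\[
(\Gamma\mp\mu_1)(\Gamma\mp\mu_2)=\frac{\delta}{I_3\Delta}\,(z\pm4)(z\mp2)>0 .
\]
Thus $\mu_1,\mu_2$, and with them their mean $-\delta/\Delta$, lie in one and the same component of $\mathbb R\setminus\{\pm\Gamma\}$.

The region defined by (\ref{ord}), $I_4=1$ and $\sigma_0\sigma_3<\sigma_1\sigma_2$ is convex in the variables $\log\sigma_g$. So the component is the same (left, middle or right) throughout the region. Near a boundary point with distinct $\sigma_g$ and $\delta=0$, the mean tends to zero, because $\Delta$ remains positive. The component is therefore the middle one, which proves (\ref{mu}).

\subsection{The bound $\G\ge\Lambda$ for $\delta<0$}\label{s52}

Each $\widetilde w_a$ is an analytic function of $\sigma$ and equals $\sqrt2(1-x)$ at $\sigma=(x,1,1,1)$. We may thus assume that all $\widetilde w_a\ne0$. Let $T$ be the group matrix with $Tw=\Sigma w$. By (\ref{lam}), $T\one=\Lambda\one$.

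Since $T$ commutes with shifts, (\ref{key}) gives
\[
\big[(\Sigma+T)\,w^{(a)}\big]_g=(\sigma_g+\sigma_{g+a})\,w_{g+a}=\frac{\Pi\,s_a}{w_g}.
\]
Hence $\Sigma+T$ maps the three independent vectors $w^{(a)}/s_a$ to the same vector, and its kernel has dimension at least two. It follows that the symmetric matrix $X=\Sigma^{-1/2}T\Sigma^{-1/2}$ has eigenvalues $1,-1,-1$ and a fourth eigenvalue $\lambda$.

Take $v=\Sigma^{1/2}\one$, so that $Xv=\Lambda\Sigma^{-1/2}\one$. By (\ref{order}),
\[
|Xv|^2=4\Lambda^2/H<4\Gamma^2/H=4A=|v|^2 .
\]
This is impossible if $|\lambda|\ge1$. Thus $|\lambda|<1$, and Lemma \ref{l2} gives $\G\ge\Lambda$. Theorem \ref{main}(a) is proved.

\subsection{Laminates attaining the bounds}\label{s53}

Fix $\theta_0,\dots,\theta_3\ge0$ with sum $1$, and build a laminate in three steps.
\begin{enumerate}
\item For each pair of phases, stack the two in equal proportions, in layers normal to $y$.
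\item For each $h\in D_2$, form a block from layers normal to $x$. It contains the pure phase $h$ in proportion $\theta_0$ and, for $a=1,2,3$, the stack of the phases $h+b$ and $h+c$ in proportion $\theta_a$.
\item Stack the four blocks in equal proportions, in layers normal to $y$.
\end{enumerate}
The conductivities $\xi_h$ and $\eta_h$ of block $h$ along $x$ and $y$ are given by
\begin{equation}\label{block}
\frac1{\xi_h}=\frac{\theta_0}{\sigma_h}+\sum_{a=1}^3\frac{2\theta_a}{\sigma_{h+b}+\sigma_{h+c}},\qquad
\eta_h=\theta_0\sigma_h+\sum_{a=1}^3\frac{2\theta_a\,\sigma_{h+b}\sigma_{h+c}}{\sigma_{h+b}+\sigma_{h+c}} .
\end{equation}
The tensor of the whole laminate is
\[
L=\diag\Big(\tfrac14\sum_h\xi_h,\ \big(\tfrac14\sum_h\eta_h^{-1}\big)^{-1}\Big).
\]
A shift of the colors permutes the blocks, so $L(\sigma^{(g)})=L(\sigma)$. Put $f(\theta,\sigma)=\sqrt{\det L}$.

For $\theta=(1,0,0,0)$ we have a simple laminate, with $L=\diag(A,H)$ and $f=\Gamma$. To reach $\Lambda$, choose
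\begin{equation}\label{theta}
\theta_a^*=m\,\frac{s_a^2(s_b+s_c-s_a)}{2\Pi},\qquad\theta_0^*=m+\theta_1^*+\theta_2^*+\theta_3^* ,
\end{equation}
where $m>0$ makes the sum equal to $1$. By the triangle inequality all four proportions are positive. They satisfy
\begin{equation}\label{coef}
\theta_0^*-\sum_{a=1}^3\theta_a^*=m,\qquad\theta_b^*\,\frac{s_c}{s_b}+\theta_c^*\,\frac{s_b}{s_c}=m .
\end{equation}

Dividing two instances of (\ref{key}) gives
\[
\frac{\sigma_h+\sigma_{h+c}}{\sigma_{h+b}+\sigma_{h+c}}\,w_h=\frac{s_c}{s_a}\,w_{h+b}.
\]
Combining this with the same relation with $b$ and $c$ exchanged, we get
\begin{align*}
\frac{2\sigma_hw_h}{\sigma_{h+b}+\sigma_{h+c}}&=\frac{s_cw_{h+b}+s_bw_{h+c}}{s_a}-w_h,\\
\frac{2\sigma_{h+b}\sigma_{h+c}w_h}{\sigma_{h+b}+\sigma_{h+c}}&=\frac{s_c\sigma_{h+b}w_{h+b}+s_b\sigma_{h+c}w_{h+c}}{s_a}-\sigma_hw_h .
\end{align*}
Substitute these into (\ref{block}). By (\ref{coef}), all four phases appear with the same coefficient $m$:
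\[
\frac{\sigma_hw_h}{\xi_h}=m\sum_gw_g,\qquad\eta_hw_h=m\sum_g\sigma_gw_g .
\]
Therefore
\begin{equation}\label{L}
L=\diag\Big(\frac{\Lambda}{4m},\ 4m\Lambda\Big),\qquad f(\theta^*,\sigma)=\Lambda .
\end{equation}
By continuity, $f$ takes every value in $[\omega,\Omega]$ on the segment from $(1,0,0,0)$ to $\theta^*$.

\subsection{Isotropic four-color checkerboards}\label{s54}

Take a right isosceles triangle. Let $r_1$ be the reflection in its hypotenuse, and $r_2,r_3$ the reflections in its legs. They generate the plane group $p4m$, with the triangle as a fundamental domain and with defining relations
\[
r_j^2=(r_1r_2)^4=(r_1r_3)^4=(r_2r_3)^2={\rm id}.
\]
All exponents are even, so $\varphi(r_1)=\varphi(r_2)=1$, $\varphi(r_3)=2$ defines a homomorphism onto $D_2$.

Extend any coloring of the triangle to the plane by $\kappa(r{\bf r})=\kappa({\bf r})+\varphi(r)$, $r\in p4m$. The result is periodic, since $\ker\varphi$ has finite index. Every shift of the colors is produced by an isometry, and the quarter-turn $r_1r_2$ preserves the colors. The composite is therefore isotropic and $D_2$-symmetric, with equal volume fractions.

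Now color the triangle with finer and finer periodic approximations of the laminate. Since $L(\sigma^{(g)})=L(\sigma)$, in the limit each tile carries a rotated or reflected copy of $L$. The limit is an isotropic polycrystal, so duality gives $\sigma_e=\sqrt{\det L}=f(\theta,\sigma)$. This proves Theorem \ref{main}(b).

\section{Comparison of bounds for the effective conductivity}\label{s6}

\noindent$\bullet$ {\sf $\Omega$ and $\omega$ versus Fel's bounds}

\noindent By (\ref{order}) and Theorem \ref{main}(b), for every $\sigma$ with $\delta\ne0$ some periodic isotropic $D_2$-symmetric composite violates the bound $F$.

Full symmetry does not restore that bound. If $\theta_1=\theta_2=\theta_3$, every permutation of the phases permutes the blocks (\ref{block}), so $\sigma_e=f(\theta,\sigma)$ is $S_4$-invariant for all $\sigma$. Take
\[
\theta^\circ=\big(\tfrac58,\tfrac18,\tfrac18,\tfrac18\big),\qquad\sigma=(9,1,1,1).
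\]
Then $\xi=(\frac94,\frac54,\frac54,\frac54)$ and $\eta=(6,\frac65,\frac65,\frac65)$, which gives
\begin{equation}\label{ex}
\sigma_e=\frac32<F=\sqrt{\frac73}<\Gamma=\sqrt{\frac{27}7}.
\end{equation}
This composite satisfies the hypotheses of \cite{fel} and lies outside the interval (\ref{fel}). The example concerns conductivities and says nothing against the algebraic statements about roots of polynomials.

\medskip\noindent$\bullet$ {\sf Sharpness for $S_4$-symmetric composites}

\noindent The bound $\Gamma$ is attained in this smaller class for every $\sigma$. If three conductivities are equal, then $s_1=s_2=s_3$ and $\theta^*=\theta^\circ$, so the whole interval $[\omega,\Omega]$ is attained. For general $\sigma=\one+\varepsilon x$ we have
\begin{equation}\label{seven}
f(\theta^\circ,\sigma)=\Lambda+O(\varepsilon^7).
\end{equation}
So full symmetry cannot improve $\Lambda$ before the seventh order in the contrast, whereas $F-\Lambda$ is of the third order by (\ref{delta}) and (\ref{inv}).

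To prove (\ref{seven}), note that $|f-\Gamma|\le|\Lambda-\Gamma|=O(\varepsilon^3)$ for all $\theta$. Hence $f-\Gamma$ is $\varepsilon^3$ times an analytic function of $(\theta,\varepsilon)$, and the second derivatives of $f$ in $\theta$ are $O(\varepsilon^3)$. By Theorem \ref{main}(a), $\theta^*$ is an interior extremum of $f$ on the simplex. Finally, $s_a^2-s_b^2=(\sigma_0-\sigma_c)(\sigma_b-\sigma_a)$ gives $\theta^*-\theta^\circ=O(\varepsilon^2)$. Taylor's formula at $\theta^*$ yields (\ref{seven}).

\medskip\noindent$\bullet$ {\sf $\Omega$ and $\omega$ versus variational bounds}

\noindent Both ends of $[\omega,\Omega]$ are attained by isotropic composites with equal volume fractions. The interval is therefore contained in the one given by any valid bound for such composites, including those of Wiener and of \cite{hs,nes95,che}.

\medskip\noindent$\bullet$ {\sf $\Omega$ and $\omega$ versus the Mortola--Steff\'e solution}

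\noindent The square checkerboard has $\det\sigma_*=I_3/I_1$ \cite{ms,co,mil}, so $\G=F$. By (\ref{order}) it is not extremal unless $\delta=0$.

\section{Cyclic color groups and three-dimensional composites}\label{s7}

\subsection{Bounds for any number of phases}

Let $G$ be any abelian group of order $n\ge2$, for instance $Z_3$ or $Z_4$, and let the $\sigma_g$ be distinct. The function $\psi(\tau)=\sum_g\sigma_g/(\sigma_g^2-\tau^2)$ increases from $-\infty$ to $+\infty$ between consecutive conductivities. Let $\tau_-$ be its zero between the two smallest, and $\tau_+$ its zero between the two largest. Put
\[
\Phi(\tau)=\Big(\frac1n\sum_g\frac1{\sigma_g+\tau}\Big)^{-1}-\tau .
\]

\begin{theorem}\label{cyc}
Every 2D $n$-phase composite satisfies $\Phi(\tau_-)\le\G\le\Phi(\tau_+)$.
\end{theorem}
\begin{proof}
Let $P=\one\one^T/n$ and $T_\tau=(\Phi(\tau)+\tau)P-\tau I$. This is a group matrix with $T_\tau\one=\Phi(\tau)\one$. The Cauchy--Schwarz inequality gives $T_\tau\le\Sigma$ for all $\tau>0$.

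At $\tau=\tau_-$, the matrix $\Sigma+T_\tau\ge\Sigma-\tau I$ has at least $n-1$ positive eigenvalues. It annihilates the vector $(1/(\sigma_g-\tau))_g$, because $\psi(\tau)=0$ means $\sum(\sigma_g-\tau)^{-1}=-\sum(\sigma_g+\tau)^{-1}$. So $\Sigma+T_\tau\ge0$, and Lemma \ref{l2} gives the lower bound. Inverting the conductivities sends $\tau_-$ to $1/\tau_+$ and $\Phi(\tau_-)$ to $1/\Phi(\tau_+)$. The upper bound now follows from (\ref{dual}).
\end{proof}

The function $\Phi$ is strictly increasing, and the Hashin--Shtrikman bounds for equal volume fractions are $\Phi(\min\sigma_g)$ and $\Phi(\max\sigma_g)$. For isotropic $G$-symmetric composites Theorem \ref{cyc} is thus strictly stronger.

For these composites it also implies the determinant bounds of Conjecture 1 in \cite{fel}, which for $n=3$ are Nesi's bounds as quoted there. Indeed, the conjectured lower bound is $\Phi(\tau')$, where $\Phi(\tau')=(n-1)\tau'$. The matrix $T_{\tau'}=\tau'(\one\one^T-I)$ has nonnegative entries, so $T_{\tau'}\le\Sigma$ implies $\Sigma+T_{\tau'}\ge0$. A $2\times2$ minor shows that $\tau'$ is below the second smallest conductivity. If $\tau'>\min\sigma_g$, then
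\[
0\le\det(\Sigma+T_{\tau'})=2\tau'\,\psi(\tau')\prod_g(\sigma_g-\tau')
\]
forces $\psi(\tau')\le0$. In either case $\tau'\le\tau_-$. The inequality is strict, for example, when $\max\sigma_g<(n-1)\min\sigma_g$. The upper bounds are compared by duality.

\subsection{Four-color composites in three dimensions}

The next theorem extends to four phases the two-phase lower bound of \cite{aclm,nes91} and the upper bound of the type found by Beran \cite{ber} and Miller \cite{mlr}.

\begin{theorem}\label{3d}
Consider isotropic $D_2$-symmetric composites in $\mathbb R^3$ with equal volume fractions, and let $\sigma_0\le\sigma_1\le\sigma_2\le\sigma_3$.

{\rm(a)} If $\sigma_0+\sigma_3\le\sigma_1+\sigma_2$, the least value of $\sigma_e$ is the positive root $\gamma$ of $\gamma^2+H\gamma=2AH$.

{\rm(b)} If $\rho_0+\rho_3\le\rho_1+\rho_2$, the greatest value of $\sigma_e$ is $(2A+H)/3$.
\end{theorem}
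\begin{proof}
The simple laminate is a uniaxial crystal with eigenvalues $(A,A,H)$. Schulgasser constructed isotropic polycrystals of such a crystal with conductivities $\gamma$ (a sphere assemblage with radial crystal axis \cite{sch83}) and $(2A+H)/3$ (a laminate \cite{sch77}). Both geometries are independent of $A$ and $H$, so both composites are $S_4$-symmetric. It remains to bound $\bar\sigma=\frac1{12}\sum_g\tr\sigma_*(\sigma^{(g)})$, which equals $\sigma_e$ under our hypotheses.

(a) The form $N(E,E')=\tr E\,\tr E'-\tr(EE')$ on $3\times3$ matrices is a null Lagrangian with eigenvalues $2,1,-1$. Let $T$ be a group matrix with $-\Sigma\le T\le\Sigma/2$ and $T\one=t\one$. Then $\Sigma\otimes I\ge T\otimes N$. Apply this, as in Lemma \ref{l2}, to the matrix-valued electric fields with mean $I$. We get $12\bar\sigma\ge4t\,N(I,I)$, that is, $\bar\sigma\ge2t$.

By continuity assume (\ref{ord}) and $\ts_3<0$, and normalize $I_4=1$. By (\ref{x3}), $\delta>0$, so Section \ref{s51} applies. All three $\ts_a$ are negative. Hence (\ref{sum}) and (\ref{mu}) give $-\Gamma<\mu_1,\mu_2<0$.

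Take $T=M/\gamma-\frac12HP$, for which $t=\gamma/2$. The matrix $\Sigma^{-1}T$ sends $\one$ to $\gamma\rho/2$ and $\rho$ to $\one/\gamma-\rho/2$. Its eigenvalues on the span of these vectors are $\frac12$ and $-1$. On the quotient by this span it agrees with $\Sigma^{-1}M/\gamma$, so its other eigenvalues are $\mu_j/\gamma$. They lie in $(-1,0)$, since $H\le\Gamma$ implies $\gamma\ge\Gamma$. Thus $\bar\sigma\ge\gamma$.

(b) We use Beran's trial fields. Let $u_a$ be the periodic solution of $\nabla^2u_a=\chi_a(\kappa)$, and put $B_a=\chi_a(\kappa)\nabla\nabla u_a$. Then $\tr B_a=1$ and $\langle|B_a|^2\rangle=1$. With $\alpha_a=\trho_a/\trho_0$, use $I+\sum_a\alpha_a\chi_a(g)\nabla\nabla u_a$ as a trial field for the conductivities $\sigma^{(g)}$. Summing over $g$,
\[
12\bar\sigma\le3\ts_0+2\sum_a\alpha_a\ts_a+\ts_0\sum_a\alpha_a^2+2\sum_{a<b}\ts_c\alpha_a\alpha_b\,\langle\tr(B_aB_b)\rangle .
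\]
Here $\trho_1,\trho_2\ge0\ge\trho_3$ and $\ts_1,\ts_2\le0$. Applying (\ref{x3}) to $\rho$ and then to $\sigma$ gives $\ts_3\ge0$. So all coefficients $\ts_c\alpha_a\alpha_b$ are nonnegative. Since $\langle\tr(B_aB_b)\rangle\le1$,
\[
12\bar\sigma\le2\ts_0+\sum_h\sigma_h\Big(1+\sum_a\alpha_a\chi_a(h)\Big)^2=8A+\sum_h\sigma_h(H\rho_h)^2=8A+4H .\qedhere
\]
\end{proof}

\section{Open problems}

Three questions of optimality are not settled here.
\begin{enumerate}
\item Is $\Lambda$ attained by an $S_4$-symmetric composite for every $\sigma$? We have shown this when three conductivities are equal, and up to the error (\ref{seven}) in general.
\item Are the bounds of Theorem \ref{cyc} attained for $G=Z_3$?
\item What are the extreme values in three dimensions outside the regions of Theorem \ref{3d}?
\end{enumerate}

\section{Concluding remarks}

For planar four-color composites with color group $D_2$, the set of isotropic effective conductivities is exactly $[\omega,\Omega]$. The two endpoints have the properties asked of universal bounds in \cite{fel}. They are homogeneous and $S_4$-invariant, they satisfy the duality (\ref{sd}), and they merge at Dykhne's points. They are also monotone, being the minimum and the maximum over $\theta$ of the conductivities $f(\theta,\sigma)$.

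Attainment by laminates was not guaranteed in advance. Inequality (\ref{ineq}) involves four conductivity problems on one geometry, and for systems with several potentials laminates need not produce every effective tensor \cite{bog}. Here they suffice because the single identity (\ref{key}) determines both the optimal translation and the proportions of the layers.

\end{document}
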